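\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\let\lf\lfloor
\let\rf\rfloor
\let\wt\widetilde
\renewcommand{\d}{{\mathrm d}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand\ba{{\boldsymbol a}}
\newcommand\iv[2]{\bigl[#1,#2\bigr)}
\begin{document}

\title[Irrationality measure of $\zeta(2)$]{One hypergeometric tale\\ and the irrationality measure of $\zeta(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof that the irrationality exponent of $\zeta(2)$ is less than~$5$,
which contains the bound $5.09541178\dots$ of W.~Zudilin. The proof uses a single Barnes-type integral
and needs no hypergeometric transformation, recurrence or computer.
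\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

This note offers a short route to the following estimate.

\begin{theorem}
\label{main}
The number $\zeta(2)=\pi^2/6$ has irrationality exponent $\mu(\zeta(2))<5$.
In particular, $\mu(\zeta(2))\le5.09541178\dots$\,.
\end{theorem}

As usual, $\mu(\xi)$ stands for the least upper bound of those $\mu$ for which
infinitely many fractions $a/b$ satisfy $|\xi-a/b|<b^{-\mu}$.

The bound $5.09541178\dots$ is due to Zudilin~\cite{Zu14}, who improved on the bound $5.441243$
of Rhin and Viola~\cite{RV96}. He constructs two families of linear forms in $1$ and $\zeta(2)$,
shows that they coincide by means of a computer-generated recurrence with coefficients of degree~$64$,
and combines their arithmetic. Marcovecchio~\cite{Ma20} later proved the coincidence by contiguous relations.
Other parameters in Zudilin's construction led Kleid~\cite{Kl26} to $5.0495243$ and
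Niedbala Giraudin~\cite{NG26} to $5.0193784$; the latter proof uses both families,
Whipple's transformation and ball arithmetic.
The best bound known to us, $4.62675$, is due to Leibtag, Barkan, Kalisch, Weinbaum, Shalyt and
Kaminer~\cite[Theorem~6.16]{LB26}. They work with conservative matrix fields and a dual pairing of two
difference systems, and then count the primes in a closed form for the approximants.
The recent theorem $\mu(\pi)=2$ of~\cite{OA26} does not by itself bound $\mu(\pi^2)$.

Theorem~\ref{main} is thus not a record; what we contribute is the proof.
The integral below belongs to the first family of~\cite{Zu14}, its parameters are those discovered
in~\cite{LB26}, and the removal of primes by permuting parameters goes back to~\cite{RV96}.
The simplification has two sources. First, the extra divisibility, for which \cite{Zu14} needs a second
family, is obtained here from the fact that the $M$th difference of a polynomial of degree less than $M$
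is zero. Second, the parameters leave enough room to replace exact asymptotics by elementary upper bounds.
We use no result of the papers cited. Besides residues and Stirling's formula, we rely only on the
irrationality of $\pi^2$, Fekete's lemma on superadditive sequences, Lucas's congruence
and the prime number theorem.

Section~\ref{prelude} contains two general lemmas. The linear forms are constructed in Section~\ref{tale}
and estimated in Section~\ref{size}. Section~\ref{interlude} proves the extra divisibility,
Section~\ref{primes} bounds the denominators, and Section~\ref{finale} completes the proof.

\section{Prelude: an integral and a criterion}
\label{prelude}

Write $\Delta f(t)=f(t+1)-f(t)$ and $Z_m=\sum_{\ell=1}^m\ell^{-2}$.
For a rational function $f$ without poles in the half-plane $\Re t\ge-1/2$, put
$$
L(f)=\frac1{2\pi i}\int_{-1/2-i\infty}^{-1/2+i\infty}\biggl(\frac\pi{\sin\pi t}\biggr)^2f(t)\,\d t.
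$$
The next evaluations are those of \cite[Lemmas~1 and~2]{Zu14}; see also~\cite{Ne96}.

\begin{lemma}
\label{lem:L}
For an integer $k\ge1$ and a polynomial $P$ of degree less than $m$,
$$
L\biggl(\frac1{t+k}\biggr)=\zeta(2)-Z_{k-1}
\quad\text{and}\quad
L(P)=\sum_{\ell=0}^{m-1}\frac{(-1)^\ell}{\ell+1}\,\Delta^\ell P(0).
$$
\end{lemma}

\begin{proof}
Moving the contour one unit to the right, across $t=0$, gives $L(\Delta f)=f'(0)$.
For $f=1/(t+k)$ this says that $L(1/(t+k))-L(1/(t+k+1))=k^{-2}$, and the first formula follows
because $L(1/(t+k))\to0$ as $k\to\infty$.
For $f=\binom t{\ell+1}$ it says that $L\bigl(\binom t\ell\bigr)=(-1)^\ell/(\ell+1)$,
and the second formula follows from Newton's expansion $P(t)=\sum_\ell\Delta^\ell P(0)\binom t\ell$.
\end{proof}

We also need a version of Hata's criterion \cite[Section~2]{Ha93}.
It requires no lower bound for the linear forms.

\begin{lemma}
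\label{lem:crit}
Let $\xi$ be irrational, let $q_n$ be nonzero integers such that $\frac1n\log|q_n|$ converges,
and let $p_n$ be rational numbers with denominators $d_n$. Suppose that
$$
|q_n\xi-p_n|\le e^{-C_0n},\qquad |q_n|\le e^{C_1n},\qquad d_n\le e^{C_2n}
$$
for all large $n$, where $C_0>C_2$. Then $\mu(\xi)\le(C_0+C_1)/(C_0-C_2)$.
\end{lemma}

\begin{proof}
Given a fraction $a/b$ with $b>0$, set $\delta=|\xi-a/b|$ and take the least $n\ge1$ for which
$\delta|q_n|>e^{-C_0n}$. Note that $n\to\infty$ as $\delta\to0$. In
$$
\Lambda=q_n\frac ab-p_n=(q_n\xi-p_n)-q_n\Bigl(\xi-\frac ab\Bigr)
$$
the first term on the right is then smaller in absolute value than the second. By the minimality of~$n$,
$$
0<|\Lambda|<2\delta|q_n|\le2|q_n/q_{n-1}|\,e^{-C_0(n-1)}=e^{-C_0n+o(n)}.
$$
As $bd_n\Lambda$ is a nonzero integer, $b\ge e^{(C_0-C_2)n-o(n)}$. Hence
$\delta>e^{-(C_0+C_1)n}\ge b^{-(C_0+C_1)/(C_0-C_2)-o(1)}$ as $\delta\to0$.
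\end{proof}

\section{The hypergeometric tale}
\label{tale}

For a positive integer $n$, consider
\begin{equation}
R(t)=\binom{t+n}{10n}\binom{t}{8n}\binom{t-n}{6n}\,\frac{(11n)!}{(t+2n+1)(t+2n+2)\dotsb(t+13n+1)}
\label{eq:R}
\end{equation}
and $r_n=L(R)$. The function $R$ vanishes at $t=0,1,\dots,9n-1$, and does so at least twice
at $t=0,1,\dots,8n-1$. From the identity
\begin{equation}
\frac{N!}{t(t+1)\dotsb(t+N)}=\sum_{i=0}^N\binom Ni\frac{(-1)^i}{t+i}
\label{eq:pf}
\end{equation}
we get
$$
R(t)=P(t)+\sum_{k=2n+1}^{13n+1}\frac{A_k}{t+k},
$$
where $P$ is a polynomial of degree $13n-1$ and
\begin{equation}
A_{2n+1+i}=(-1)^i\binom{11n}i\binom{11n+i}{10n}\binom{10n+i}{8n}\binom{9n+i}{6n}.
\label{eq:A}
\end{equation}
By Lemma~\ref{lem:L}, $r_n=q_n\zeta(2)-p_n$ with
\begin{equation}
q_n=\sum_kA_k\in\mathbb Z,
\qquad
p_n=\sum_kA_kZ_{k-1}-\sum_{\ell=0}^{13n-1}\frac{(-1)^\ell}{\ell+1}\,\Delta^\ell P(0).
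\label{eq:qp}
\end{equation}

The linear factors of $R$ can be grouped in other ways. For an ordering $\ba=(a_1,a_2,a_3,a_4)$
of the numbers $-1,0,1,2$, put
$$
(m_1,m_2,m_3,m_4)=(9+a_1,\ 8+a_2,\ 7+a_3,\ 13-a_4)
$$
and
$$
R_\ba(t)=\prod_{j=1}^3\binom{t+a_jn}{m_jn}\cdot\frac{(m_4n)!}{(t+a_4n+1)\dotsb(t+13n+1)}.
$$
Then $R=R_{(1,0,-1,2)}$. Up to a constant factor, every $R_\ba$ equals
$$
\frac{\Gamma(t-n+1)\,\Gamma(t+1)\,\Gamma(t+n+1)\,\Gamma(t+2n+1)}
{\Gamma(t-9n+1)\,\Gamma(t-8n+1)\,\Gamma(t-7n+1)\,\Gamma(t+13n+2)},
$$
so that $R_\ba=\lambda_\ba R$, where
$$
\lambda_\ba=\frac1\Pi\cdot\frac{(m_4n)!}{(m_1n)!\,(m_2n)!\,(m_3n)!}
\quad\text{and}\quad
\Pi=\frac{(11n)!}{(10n)!\,(8n)!\,(6n)!}.
$$

\begin{proposition}
\label{prop:int}
Let $D=\operatorname{lcm}(1,2,\dots,26n)$. For every ordering $\ba$, the numbers
$\lambda_\ba A_k$, $\lambda_\ba DP(j)$ for $0\le j<13n$, and $\lambda_\ba D^2p_n$ are integers.
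\end{proposition}

\begin{proof}
By \eqref{eq:pf}, $R_\ba$ is the product of an integer-valued polynomial and an integer
combination of the fractions $1/(t+k)$ with $-n<k\le13n+1$.
Its residues $\lambda_\ba A_k$ are therefore integers, and so is $DR_\ba(j)$ for $9n\le j<13n$.
For $0\le j<9n$ we have $R_\ba(j)=0$. The claim about $P(j)=R(j)-\sum_kA_k/(j+k)$ follows,
and \eqref{eq:qp} then gives the claim about~$p_n$.
\end{proof}

Large primes do better than this.

\begin{lemma}
\label{lem:large}
We have $\ord_pp_n\ge-1$ for primes $p>12n$, and $\ord_pp_n\ge0$ for primes $p>13n$.
\end{lemma}

\begin{proof}
Let $p>12n$. The number $\Pi$ is $p$-integral and $R/\Pi$ is a quotient of monic polynomials
in $\mathbb Z[t]$, so $P$ has $p$-integral coefficients. Thus the second sum for $p_n$
in~\eqref{eq:qp} has order at least $-1$, and both sums are $p$-integral when $p>13n$.
In the first sum, $Z_{k-1}$ is $p$-integral if $k\le p$ and has order $-2$ if $k>p$.
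In the latter case $i=k-2n-1$ satisfies $n+i<p\le11n+i$, so $p$ divides the factor
$\binom{11n+i}{10n}$ of~$A_k$.
\end{proof}

\section{Towards Theorem~\ref{main}: the size of the forms}
\label{size}

\begin{lemma}
\label{lem:q}
We have $1\le|q_n|\le(2^{26}3^{18})^n<e^{37.8n}$, and $\frac1n\log|q_n|$ converges.
\end{lemma}

\begin{proof}
By \eqref{eq:A} and the binomial theorem, $(-1)^nq_n$ is the constant term of $F^n$, where
$$
F(x,y,z)=\frac{(1+x)^{11}(1+y)^{10}(1+z)^9\bigl((1+x)(1+y)(1+z)-1\bigr)^{11}}{x^{10}y^8z^6}.
$$
This Laurent polynomial has nonnegative coefficients and a positive constant term. Therefore
$|q_{m+n}|\ge|q_m|\,|q_n|\ge1$ and $|q_n|\le F(\frac12,\frac12,\frac13)^n=(2^{26}3^{18})^n$.
The convergence follows from Fekete's lemma.
\end{proof}

\begin{lemma}
\label{lem:r}
We have $|r_n|\le e^{-24.88n}$ for all large $n$.
\end{lemma}

\begin{proof}
The double zeros of $R$ allow us to move the contour to the line $t=5n-\frac12+iny$, $y\in\mathbb R$.
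By symmetry it is enough to treat $y>0$. On this line $|\sin\pi t|^{-2}\le4e^{-2\pi ny}$.
Put $Q_s=\prod_{j=1}^{sn}|j-\frac12+iny|$. The numerators of the three binomials in \eqref{eq:R}
have absolute values $Q_6Q_4$, $Q_5Q_3$ and $Q_4Q_2$, and the denominator of the last factor
exceeds $Q_{18}/Q_7$ in absolute value. Hence
$$
|R(t)|\le\frac\Pi{Q_{18}}\prod_{s\in E}Q_s,
\qquad\text{where $E$ is the list $2,3,4,4,5,6,7$.}
$$
For $u,v>0$ we have $\bigl|\log|u+iny|-\log|v+iny|\bigr|\le|\log(u/v)|$. So the logarithm
of the $j$th factor of $Q_s$ differs from $\int_{j-1}^j\log|u+iny|\,\d u$ by $O(1/j)$, and
$$
\log Q_s=sn\log n+nJ_s(y)+O(\log n)
$$
uniformly in $y$, where
$$
J_s(y)=\int_0^s\log|u+iy|\,\d u=\frac s2\log(s^2+y^2)-s+y\arctan\frac sy.
$$
Stirling's formula gives $\log\Pi=-13n\log n+(13+\kappa)n+O(\log n)$ with
$\kappa=\log\bigl(11^{11}/(10^{10}8^86^6)\bigr)$. Since $\sum_{s\in E}s=18+13$, the terms
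in $n\log n$ cancel, and
$$
|r_n|\le n^{O(1)}\int_0^\infty e^{nf(y)}\,\d y,
\qquad
f(y)=13+\kappa+\sum_{s\in E}J_s(y)-J_{18}(y)-2\pi y.
$$
Now $J_s'(y)=\arctan(s/y)$, and so
$$
f''(y)=\frac{18}{18^2+y^2}-\sum_{s\in E}\frac s{s^2+y^2}<\frac{18-31}{18^2+y^2}<0.
$$
Thus $f$ lies below its tangent at $y=2$. This tangent has slope
$$
f'(2)=\sum_{s\in E}\arctan\frac s2-\arctan9-2\pi=-\arctan\frac{83}{2861}<0,
$$
and its value at $y=0$ is
\begin{align*}
f(2)-2f'(2)&=\kappa+\sum_{s\in E}\frac s2\log(s^2+4)-9\log328
\\
&=-24.0350\ldots+51.2906\ldots-52.1371\ldots<-24.881.
\end{align*}
The lemma follows.
\end{proof}

\section{Interlude: a vanishing finite difference}
\label{interlude}

Here is the step that takes the place of a second hypergeometric construction.
We use Lucas's congruence in the form
$\binom{Up+u}{Vp+v}\equiv\binom UV\binom uv\pmod p$ for $U,V\ge0$ and $0\le u,v<p$.

\begin{proposition}
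\label{prop:extra}
If $p>\sqrt{26n}$ is a prime with $13n/2<p\le8n$, then $\ord_pp_n\ge0$.
\end{proposition}

\begin{proof}
Take $\ba=(-1,0,1,2)$, and let a tilde denote multiplication by
$\lambda_\ba=(10n)!\,(6n)!/(8n)!^2$. As $\ord_p\lambda_\ba=-1$, we have to show that
$p^2\wt p_n\equiv0$. All congruences in this proof are between $p$-integral rationals, modulo~$p$.

We first reduce the claim to the two sums
$$
S_0=\sum_{k\le p}\wt A_k
\quad\text{and}\quad
S_1=\sum_{k>p}\wt A_k.
$$
By Proposition~\ref{prop:int}, the numbers $\wt A_k$ and $p\wt P(j)$ for $0\le j<13n$ are $p$-integral.
Multiply the formula for $p_n$ in \eqref{eq:qp} by $p^2\lambda_\ba$. Because $13n<2p$,
its first sum becomes $S_1$ modulo~$p$, and in its second sum only the term $\ell=p-1$ survives.
Since $\binom{p-1}j\equiv(-1)^j$ and $R(j)=0$ for $0\le j<p$,
$$
-p\,\Delta^{p-1}\wt P(0)\equiv-\sum_{j=0}^{p-1}p\wt P(j)
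=\sum_k\wt A_k\sum_{j=0}^{p-1}\frac p{j+k}\equiv S_0+\tfrac12S_1.
$$
Thus $p^2\wt p_n\equiv S_0+\frac32S_1$, and it suffices to prove that $S_0\equiv S_1\equiv0$.

The residues of $R_\ba$ are $\wt A_{2n+1+i}=(-1)^i\binom{11n}iG_{8n}(i)$, where
$$
G_m(i)=\binom{11n+i}m\binom{10n+i}m\binom{9n+i}m.
$$
Put $M=11n-p$ and $h=8n-p$, so that $0\le h<M<p$. We have $(1-X)^{11n}\equiv(1-X^p)(1-X)^M$
and $2n+1+M\le p$. Therefore
\begin{equation}
S_\epsilon\equiv(-1)^\epsilon\sum_{i=0}^M(-1)^i\binom MiG_{8n}(i+\epsilon p)
\qquad\text{for}\;\epsilon=0,1.
\label{eq:S}
\end{equation}
We claim that
\begin{equation}
G_{8n}(i+\epsilon p)\equiv(1+\epsilon)^3G_h(i)\qquad\text{for}\;0\le i\le M.
\label{eq:G}
\end{equation}
By Lucas's congruence, $\binom{N+\epsilon p}{8n}\equiv(\lf N/p\rf+\epsilon)\binom Nh$ for every $N\ge0$.
If $11n+i<2p$, the three values $N=11n+i$, $10n+i$, $9n+i$ all have $\lf N/p\rf=1$, and \eqref{eq:G} follows.
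Otherwise one of these values lies in $[2p,2p+h)$, where $\binom Nh\equiv0$, and both sides
of \eqref{eq:G} vanish. Indeed, if $11n+i\ge2p+h$, then $i\le M$ forces $h\ge n$, and so
$$
2p\le10n+i\le21n-p<8n+p=2p+h.
$$

Finally, $G_h(i)$ is a polynomial in $i$ of degree $3h$, and the inequality $3h<M$
is exactly our hypothesis $13n<2p$. Its $M$th difference is zero, so \eqref{eq:S} and \eqref{eq:G}
give $S_0\equiv S_1\equiv0$.
\end{proof}

\section{Counting the primes}
\label{primes}

Let $\varphi$ be the $1$-periodic function that coincides on $[0,1)$ with the sum of the indicator functions of
\begin{align*}
U_1&=\iv{\tfrac1{11}}{\tfrac16}\cup\iv{\tfrac2{11}}{\tfrac25}\cup\iv{\tfrac37}{\tfrac12}
\cup\iv{\tfrac6{11}}{\tfrac7{10}}\cup\iv{\tfrac57}{\tfrac45},
\\
U_2&=\iv{\tfrac19}{\tfrac18}\cup\iv{\tfrac3{11}}{\tfrac3{10}}\cup\iv{\tfrac5{11}}{\tfrac12}
\cup\iv{\tfrac59}{\tfrac7{12}}.
\end{align*}

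\begin{lemma}
\label{lem:phi}
We have $\ord_pp_n\ge\varphi(n/p)-2$ for every prime $p>\sqrt{26n}$.
\end{lemma}

\begin{proof}
Abbreviate $\lf mx\rf$ to $[m]$. For such a prime, $\ord_pD\le1$ and $-\ord_p\lambda_\ba=g_\ba(n/p)$, where
$$
g_\ba(x)=[m_1]+[m_2]+[m_3]-[m_4]-\bigl([10]+[8]+[6]-[11]\bigr).
$$
Proposition~\ref{prop:int} gives $\ord_pp_n\ge g_\ba(n/p)-2$ for every $\ba$, so we need
$\max_\ba g_\ba\ge\varphi$. Each $g_\ba$ is $1$-periodic because $m_1+m_2+m_3-m_4=13$,
and $g_{(1,0,-1,2)}=0$. The following table lists lower bounds for seven other orderings.
\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.5}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|l|c|l}
$\ba$ & $g_\ba$ & $\ge$ & on the intervals\\
\hline
$(-1,0,1,2)$ & $2[8]-[6]-[10]$ & $1$ &
$[\frac18,\frac16)$, $[\frac14,\frac3{10})$, $[\frac38,\frac25)$, $[\frac58,\frac23)$, $[\frac34,\frac45)$\\
$(1,-1,0,2)$ & $2[7]-[6]-[8]$ & $1$ &
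$[\frac27,\frac13)$, $[\frac37,\frac12)$, $[\frac47,\frac58)$, $[\frac57,\frac34)$\\
$(0,1,-1,2)$ & $2[9]-[8]-[10]$ & $1$ &
$[\frac29,\frac14)$, $[\frac13,\frac38)$, $[\frac23,\frac7{10})$\\
$(1,2,-1,0)$ & $[10]+[11]-[8]-[13]$ & $1$ &
$[\frac1{10},\frac19)$, $[\frac15,\frac29)$\\
$(2,0,1,-1)$ & $[8]+2[11]-[6]-[10]-[14]$ & $1$ &
$[\frac1{11},\frac1{10})$, $[\frac2{11},\frac15)$, $[\frac6{11},\frac59)$\\
 & & $2$ & $[\frac3{11},\frac27)$\\
$(0,1,2,-1)$ & $3[9]+[11]-[6]-[8]-[10]-[14]$ & $2$ &
$[\frac19,\frac18)$, $[\frac5{11},\frac12)$, $[\frac59,\frac47)$\\
$(2,-1,0,1)$ & $2[7]+2[11]-[6]-[8]-[10]-[12]$ & $2$ &
$[\frac27,\frac3{10})$, $[\frac47,\frac7{12})$
\end{tabular}
\end{center}
To verify an entry $[u,v)$, use $[m]\ge\lf mu\rf$ in the positive terms and $[m]\le\lceil mv\rceil-1$
in the negative ones. For example, the last entry gives $8+12-3-4-5-6=2$.
The intervals in the table cover $U_1$, and those with the bound $2$ cover $U_2$.
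\end{proof}

\begin{proposition}
\label{prop:den}
The denominator $d_n$ of $p_n$ is at most $e^{12.33n}$ for all large $n$.
\end{proposition}

\begin{proof}
Since $d_n$ divides $D^2$, the primes $p\le\sqrt{26n}$ contribute $O(\sqrt n\log n)$ to $\log d_n$.
For the others we use Lemma~\ref{lem:phi} when $p\le12n$ and Lemma~\ref{lem:large} when $p>12n$.
In the range $13n/2<p\le8n$ we have $\varphi(n/p)=1$, and Proposition~\ref{prop:extra} saves one more factor of~$p$.
With $\theta(X)=\sum_{p\le X}\log p$, this gives
$$
\log d_n\le\theta(12n)+\theta(13n)-\bigl(\theta(8n)-\theta(\tfrac{13}2n)\bigr)
-\sum_{p>\sqrt{26n}}\varphi\Bigl(\frac np\Bigr)\log p+o(n).
$$
The prime number theorem $\theta(X)\sim X$ shows that the primes with $u\le n/p<v$, for fixed $0<u<v$,
have total logarithm $n\int_u^vx^{-2}\,\d x+o(n)$. As $\varphi\ge0$, we may keep any finite number of periods
and then let this number grow. Hence
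$$
\limsup_{n\to\infty}\frac{\log d_n}n\le\frac{47}2-\int_0^\infty\varphi(x)\,\frac{\d x}{x^2}.
$$
The first period contributes
$$
\int_0^1\varphi(x)\,\frac{\d x}{x^2}
=\Bigl(5+3+\frac13+\frac{17}{42}+\frac3{20}\Bigr)+\Bigl(1+\frac13+\frac15+\frac3{35}\Bigr)>10.507.
$$
The remaining periods contribute $\int_0^1\varphi(x)w(x)\,\d x$, where $w(x)=\sum_{j\ge1}(x+j)^{-2}$
is convex and decreasing. The nine intervals of $U_1$ and $U_2$ give
$$
\int_0^1\varphi(x)\,\d x=0.72002\dots
\quad\text{and}\quad
\int_0^1x\varphi(x)\,\d x=0.314\dotsc,
$$
so the centre of mass of $\varphi$ on $[0,1)$ lies to the left of $\frac12$. By Jensen's inequality,
$$
\int_0^1\varphi(x)w(x)\,\d x\ge0.72\,w(\tfrac12)=0.72\Bigl(\frac{\pi^2}2-4\Bigr)>0.67.
$$
It remains to note that $23.5-10.507-0.67<12.33$.
\end{proof}

\section{Finale: proof of Theorem~\ref{main} and two remarks}
\label{finale}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
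By Lemmas~\ref{lem:q} and~\ref{lem:r} and Proposition~\ref{prop:den}, the forms $r_n=q_n\zeta(2)-p_n$
satisfy the hypotheses of Lemma~\ref{lem:crit} with $C_0=24.88$, $C_1=37.8$ and $C_2=12.33$. Therefore
$$
\mu(\zeta(2))\le\frac{24.88+37.8}{24.88-12.33}=\frac{62.68}{12.55}<5.
\qedhere
$$
\end{proof}

\begin{remark}
In the notation of \cite[Section~4]{Zu14}, the function \eqref{eq:R} corresponds, after a shift of~$t$,
to $\boldsymbol\alpha=(10,9,8,11)$ and $\boldsymbol\beta=(0,1,2,22)$. By \eqref{eq:A}, the coefficient $q_n$ is a multiple of
$$
{}_4F_3\biggl(\begin{matrix}-11n,\ 10n+1,\ 9n+1,\ 11n+1\\ 2n+1,\ n+1,\ 3n+1\end{matrix}\biggm|1\biggr),
$$
which is the trajectory of \cite[Section~6.3]{LB26}. The authors of that paper obtain a sharper estimate
from this trajectory, and we claim no priority for the divisibility properties themselves.
We have kept only as many primes as the bound $5$ requires.
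\end{remark}

\begin{remark}
Cancellation modulo $p$ based on $(1-X)^p\equiv1-X^p$ is familiar in this subject; it appears,
for instance, in the work of Zeilberger and Zudilin on~$\pi$~\cite{ZZ20}.
For the parameters used in the main theorem of~\cite{Zu14}, the degree condition $3h<M$ of
Section~\ref{interlude} becomes $3(5n-p)<6n-p$ with $p\le5n$, that is, $n/p\in[\frac15,\frac29)$.
This is precisely the first of the three intervals on which the second family of~\cite{Zu14} improves on the first.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ha93}
M.~Hata,
Rational approximations to $\pi$ and some other numbers,
\emph{Acta Arith.} \textbf{63} (1993), 335--349.

\bibitem{Kl26}
J.~Kleid,
$\mu(\zeta(2))\le5.0495243$, machine-checked in Lean~4,
GitHub repository \texttt{qedbook/zeta2-irrationality-measure} (2026); cited after~\cite{NG26}.

\bibitem{LB26}
E.~Leibtag, H.~Barkan, R.~Kalisch, S.~Weinbaum, M.~Shalyt and I.~Kaminer,
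New directions in irrationality,
preprint arXiv:2610.27799 (2026).

\bibitem{Ma20}
R.~Marcovecchio,
Two integral transformations related to $\zeta(2)$,
\emph{Mosc. J. Comb. Number Theory} \textbf{9} (2020), 441--452.

\bibitem{Ne96}
Yu.\,V.~Nesterenko,
A few remarks on $\zeta(3)$,
\emph{Math. Notes} \textbf{59} (1996), 625--636.

\bibitem{NG26}
D.~Niedbala Giraudin,
A new upper bound for the irrationality exponent of $\zeta(2)$,
preprint arXiv:2610.02912 (2026).

\bibitem{OA26}
OpenAI,
The irrationality exponent of $\pi$ is $2$,
preprint, \texttt{github.com/openai/math} (24 September 2026).

\bibitem{RV96}
G.~Rhin and C.~Viola,
On a permutation group related to $\zeta(2)$,
\emph{Acta Arith.} \textbf{77} (1996), 23--56.

\bibitem{ZZ20}
D.~Zeilberger and W.~Zudilin,
The irrationality measure of $\pi$ is at most $7.103205334137\dots$,
\emph{Mosc. J. Comb. Number Theory} \textbf{9} (2020), 407--419.

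\bibitem{Zu14}
W.~Zudilin,
Two hypergeometric tales and a new irrationality measure of $\zeta(2)$,
\emph{Ann. Math. Qu\'e.} \textbf{38} (2014), 101--117; arXiv:1310.1526.

\end{thebibliography}

\end{document}
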